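\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\IRT}{\mathsf{IRT}}
\newcommand{\DI}{\mathsf{DI}}
\newcommand{\ACA}{\mathsf{ACA}_{0}}
\newcommand{\SAC}{\Sigma^{1}_{1}\textup{-}\mathsf{AC}_{0}}
\newcommand{\DCA}{\Delta^{1}_{1}\textup{-}\mathsf{CA}_{0}}
\newcommand{\HYP}{\mathrm{HYP}}

\begin{document}
\title{On the logical strength of Halin's infinite ray theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study \emph{Halin's theorem} from 1965: a graph with $k$ disjoint rays for every $k$ has infinitely many disjoint rays. Barnes, Goh, and Shore showed that this is a theorem of hyperarithmetic analysis, provable from the axiom of $\Sigma^1_1$-choice, and left open whether it implies that axiom. We show that it does not. There is an $\omega$-model of Halin's theorem in which even $\Delta^1_1$-comprehension fails, and another one in which $\Delta^1_1$-comprehension holds and $\Sigma^1_1$-choice fails. We also determine the exact strength of the theorem: over $\ACA$, its directed, undirected, vertex, and edge versions are all equivalent to the statement that infinite arithmetical classes are Dedekind-infinite. Our models resemble the structure that Normann and Sanders used for the Cousin lemma, in which Gandy selection is applied layer by layer. The layers are generated by a variant of Steel forcing whose generic objects can be copied infinitely often.
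\end{abstract}

\maketitle

\section{Introduction}
\subsection{Arbitrarily many and infinitely many}
If a graph contains $k$ disjoint triangles for every $k$, then a greedy search finds infinitely many. This argument breaks down for \emph{rays}, i.e.\ one-way infinite paths, because a badly chosen ray may meet all the others. Halin proved in \cite{halin1} that the conclusion holds nonetheless. We call this result the \emph{infinite ray theorem} $\IRT$.

\smallskip

The usual proof begins by choosing, for every $k$, a family of $k$ disjoint rays, and then reroutes these rays by a finitary procedure. Even for a countable graph, the first step selects from an uncountable collection: it is an instance of the choice axiom $\SAC$. In this paper, we show that this axiom is \emph{strictly stronger} than Halin's theorem, and we isolate the fragment that is really needed.

\subsection{Motivations and earlier work}\label{moti}
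A sentence is a \emph{theorem of hyperarithmetic analysis} if it holds in $\HYP(Z)$, the collection of sets hyperarithmetical in $Z$, for every $Z$, and all its $\omega$-models are closed under hyperarithmetical reducibility. The standard examples are the logical axioms $\SAC$ and $\DCA$. The former implies the latter, and Steel invented forcing with tagged trees to refute the converse (\cite{steel}). Further separations were obtained by Van Wesep, Montalb\'an, Neeman, Conidis, and Goh (\cite{wesep, montalban, neeman, conidis, goh}).

\smallskip

Examples from ordinary mathematics are rare. For a long time the only one was a theorem of Jullien on linear orders (\cite{montalban}). Barnes, Goh, and Shore found a family of new examples in \cite{BGS, BGS2}, namely $\IRT$, its variants for directed graphs and edge-disjoint rays, and Halin's theorem on double rays from \cite{halin2}. They established the following bounds.
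\begin{enumerate}
\item[(a)] These theorems are provable in $\SAC$.
\item[(b)] Given $\Sigma^1_1$-induction, they imply the arithmetical Bolzano-Weierstrass theorem, and they are not provable in $\DCA$.
\end{enumerate}
They left open whether the upper bound is sharp, i.e.\ whether these theorems imply $\SAC$, with or without $\Sigma^1_1$-induction. To our knowledge, no model separating any of them from $\SAC$ was known.

\subsection{Overview of main results}
Let $\DI$ state that an arithmetical class with arbitrarily many members contains an infinite sequence of distinct members. We prove the following.
\begin{enumerate}
\item[(i)] Over $\ACA$, each of the four single-ray versions of Halin's theorem is equivalent to $\DI$ (Theorem \ref{equiv}).
\item[(ii)] There is an $\omega$-model of $\IRT$ in which $\DCA$, and hence $\SAC$, fails (Theorem \ref{main}).
\item[(iii)] There is an $\omega$-model of $\IRT+\DCA$ in which $\SAC$ fails (Theorem \ref{main}).
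\item[(iv)] Both models satisfy Halin's theorem on undirected double rays, while the directed analogue fails in them (Theorem \ref{double}).
\end{enumerate}
Since these are $\omega$-models, the problem from Section \ref{moti} has a negative answer regardless of how much induction is assumed. By (b) and (ii), $\IRT$ and $\DCA$ are incomparable.

\begin{rem}[On the method]
In \cite[\S3.1]{NS}, Normann and Sanders refute the Cousin lemma in a structure whose reals form a union of \emph{layers}. Each layer consists of what is Kleene-computable from finitely many reals and a type two functional. Their proof plays two effects against each other. \emph{Gandy selection} makes choices computable as long as they stay inside one layer. On the other hand, any single object, like a finite sub-cover, is confined to one layer and cannot account for the later ones. Similar effects occur in our models, where the first helps to verify Halin's theorem and the second one to refute choice and comprehension.

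\smallskip

We also need control over witnesses that first appear in a later layer. For this we generate the layers by Steel forcing, whose models are also unions of this kind. The retagging and boundedness arguments in Section \ref{tagged}, and the idea behind Lemma \ref{delta}, are Steel's (\cite{steel}). The use of a pattern of trees with and without paths, and the observation that generic witnesses are not isolated, go back to \cite{wesep, conidis}. However, $\DI$ fails in Steel's model, as the generic tree has infinitely many paths there, but no infinite sequence of distinct paths. Our new ingredient is to adjoin generic \emph{subtrees} instead of paths. Such a subtree can be thinned out to infinitely many generic copies of itself \emph{without leaving its layer}.
\end{rem}

\section{Preliminaries}
We introduce the principles under study in Section \ref{RM} and the computability theory we need in Section \ref{HCT}.

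\subsection{The Reverse Mathematics of rays}\label{RM}
We refer to \cite{simpson} for second-order arithmetic and the systems $\ACA$, $\DCA$, and $\SAC$. Arithmetical formulas may contain set parameters, and a set satisfying $\theta(X)$ is a \emph{solution} of $\theta$.

\smallskip

The vertices of our graphs are natural numbers. A \emph{ray} is an injective sequence $(x_i)_{i\in\N}$ of vertices with an edge from $x_i$ to $x_{i+1}$ for all $i$. A \emph{double ray} is defined in the same way with index set $\mathbb{Z}$. The following notation is from \cite{BGS}.
\begin{defi}
The principle $\IRT_{\mathrm{XYZ}}$ states that if a graph has a sequence of $k$ pairwise disjoint rays for every $k$, then it has an infinite such sequence. Here, $\mathrm{X}\in\{\mathrm{U},\mathrm{D}\}$ indicates undirected or directed graphs, $\mathrm{Y}\in\{\mathrm{V},\mathrm{E}\}$ indicates vertex- or edge-disjointness, and $\mathrm{Z}\in\{\mathrm{S},\mathrm{D}\}$ indicates single or double rays. Thus, $\IRT$ is $\IRT_{\mathrm{UVS}}$.
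\end{defi}
\begin{defi}[$\DI$]
For arithmetical $\theta(X)$: if for every $k$ there is a sequence of $k$ distinct solutions of $\theta$, then there is an infinite sequence of distinct solutions.
\end{defi}

\subsection{Higher-order computability theory}\label{HCT}
We need the following classical facts, for which we refer to \cite{LN, sacks}.

\smallskip

First, let $\exists^2$ be the functional that decides existential number quantifiers. By a theorem of Kleene, $\HYP(Z)$ consists of the sets computable in $\exists^2$ and $Z$ in the sense of the schemes S1-S9. \emph{Gandy selection} implies that if $A(k,e)$ is semi-computable in $\exists^2$ and $Z$, and $(\forall k)(\exists e)A(k,e)$, then some $f$ computable in $\exists^2$ and $Z$ satisfies $(\forall k)A(k,f(k))$.
\begin{lem}\label{select}
If an arithmetical formula with parameters in $\HYP(Z)$ has infinitely many solutions in $\HYP(Z)$, then $\HYP(Z)$ contains an infinite sequence of distinct solutions.
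\end{lem}
\begin{proof}
Let $A(k,e)$ say that the index $e$ computes, from $\exists^2$ and $Z$, a sequence of $k$ distinct solutions. Gandy selection yields one element of $\HYP(Z)$ that lists such a sequence for each $k$. Repetitions can be removed arithmetically.
\end{proof}

Second, we write $\kappa$ for $\omega_1^{\mathrm{CK}}$ and $\A$ for the admissible set $L_\kappa$. Hence, $\Sigma$-collection and $\Sigma$-recursion are available in $\A$, and the subsets of $\N$ in $\A$ are the hyperarithmetical ones. For any $Z$, either $Z$ computes a well-ordering of $\N$ of type $\kappa$, or every set in $\HYP(Z)$ is Turing reducible to an iterated jump of $Z$ along a computable well-ordering.

\section{Main results I}
In this section, we determine the exact strength of Halin's theorem.
\begin{thm}\label{equiv}
Over $\ACA$, the principles $\IRT_{\mathrm{UVS}}$, $\IRT_{\mathrm{UES}}$, $\IRT_{\mathrm{DVS}}$, $\IRT_{\mathrm{DES}}$, and $\DI$ are equivalent.
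\end{thm}
The main point is that $\DI$ implies $\IRT_{\mathrm{DES}}$. A sequence of distinct rays is of no use here, so we apply $\DI$ to \emph{ends}, treated in Section \ref{ends}. Rays with a common end are handled arithmetically in Section \ref{oneend}. Throughout, we work in $\ACA$ with a fixed directed graph $G$, and $G_n$ is the subgraph induced by the vertices $\geq n$. All walks and paths are directed.

\subsection{Ends}\label{ends}
An infinite walk is \emph{proper} if it visits each vertex finitely often. We obtain a ray from a proper walk by always leaving a vertex along the edge used after the last visit. The following is a coding of the ends of directed graphs from \cite{zuther}.
\begin{defi}
The \emph{end} of a proper walk $W$ is the sequence $I=(I_n)_{n\in\N}$, where $I_n$ is the set of vertices of $G_n$ from which all but finitely many vertices of $W$ can be reached in $G_n$.
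\end{defi}
As $W$ eventually stays in $G_n$, we may replace `all but finitely many' by `infinitely many' in this definition. Hence, proper walks with infinitely many common vertices have the same end. Moreover, $I_{n+1}\subseteq I_n$, the set $I_n$ contains a tail of $W$, and any vertex from which $I_n$ can be reached in $G_n$ belongs to $I_n$.

\begin{lem}\label{canon}
There is an arithmetical operation $I\mapsto R_I$ such that for every end $I$, $R_I$ is a ray with end $I$. In particular, `$I$ is an end' is arithmetical.
\end{lem}
\begin{proof}
Let $v_0$ be the least element of $I_0$. Given $v_n\in I_n$, let $v_{n+1}$ be the least vertex in $I_{n+1}$ that can be reached from $v_n$ in $G_n$, and from $u$ in $G_m$ whenever $m,u\leq n$ and $u\in I_m$. If $I$ is the end of $W$, then all but finitely many vertices of $W$ meet these requirements. Concatenating the least paths from $v_n$ to $v_{n+1}$ in $G_n$, we obtain a proper walk $W'$.

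\smallskip

Any $u\in I_m$ reaches infinitely many $v_n$ in $G_m$. Conversely, if $u$ reaches $v_n$ in $G_m$ for some $n\geq m$, then $u\in I_m$ because $v_n\in I_m$. So $W'$ has end $I$, and the same holds for the ray $R_I$ extracted from $W'$. If one of the searches fails, we put $R_I=\emptyset$. Then $I$ is an end if and only if $R_I$ is a ray with end $I$.
\end{proof}

\subsection{Rays with a common end}\label{oneend}
Fix an end $I$. A \emph{trail} is a finite walk without repeated edges, possibly a single vertex. A \emph{system} is a finite sequence of pairwise edge-disjoint trails.
\begin{defi}
A system is \emph{$n$-good} if, for every $m$, its trails can be prolonged by trails in $G_n$ to form a system whose last vertices all lie in $I_m$. An \emph{$n$-extension} of a system $P$ is a system obtained by prolonging the trails of $P$ by trails in $G_n$ and possibly appending further trails.
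\end{defi}
Both notions are arithmetical in $G$ and $I$, and the last vertices of an $n$-good system lie in $G_n$. The next proof is a standard linking argument in the tradition of \cite{halin1}. It uses Menger's theorem in the following form: if a vertex $s$ of a directed multigraph cannot be separated from a set of vertices by fewer than $k$ edges, then there are $k$ edge-disjoint paths from $s$ to that set. Since $k$ is finite, the proof by augmenting paths applies to countable multigraphs and goes through in $\ACA$.

\begin{lem}\label{link}
Let $k\leq l$ and suppose there are $l$ edge-disjoint rays with end $I$. Then every $n$-good system $P$ of $k$ trails has an $(n+1)$-good $n$-extension with $l$ trails.
\end{lem}
\begin{proof}
Passing to tails, we may assume that the rays $R_1,\dots,R_l$ lie in $G_{n+1}$ and use no edge of $P$. Let $H$ arise from $G_n$ by deleting the edges of $P$ and adding a vertex $s$ with $k$ edges, one to the last vertex of each trail of $P$.

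\smallskip

Fix $j\leq k$ and a set $S$ of fewer than $k$ edges of $H$. Take $m\geq n$ above all vertices of $G$ incident with an edge of $S$ or $P$. As $P$ is $n$-good, $H$ has $k$ edge-disjoint trails from $s$ to $I_m$. One of them avoids $S$, and it can be continued to $R_j$ inside $G_m$. So $S$ does not separate $s$ from $R_j$, and $H$ has $k$ edge-disjoint paths from $s$ to $R_j$. Let $H_0$ be the finite graph formed by these paths for all $j\leq k$.

\smallskip

For $j\leq l$, choose $z_j$ on $R_j$ such that the tail of $R_j$ from $z_j$ on has no vertex in $H_0$. Let $H_1$ consist of $H_0$, a new vertex $t$, and, for each $j\leq k$, the path $Q_j$ that follows $R_j$ up to $z_j$ and then takes a new edge to $t$. A set of fewer than $k$ edges misses some $Q_j$. It also misses one of the $k$ paths from $s$ to $R_j$ in $H_0$, and this path ends on $Q_j$. Hence, $H_1$ has $k$ edge-disjoint paths from $s$ to $t$.

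\smallskip

These paths use all edges at $s$ and at $t$, so they prolong the trails of $P$ to the vertices $z_1,\dots,z_k$ in some order. Append the one-vertex trails $z_{k+1},\dots,z_l$. The resulting system uses no edge of the tails starting at $z_1,\dots,z_l$, and these tails show that it is $(n+1)$-good.
\end{proof}

\subsection{The equivalence}
We can now prove Theorem \ref{equiv}.
\begin{proof}
We first derive $\IRT_{\mathrm{DES}}$ from $\DI$. Let $\mathcal{C}$ be the class of pairs $(k,I)$ such that $I$ is an end and, for all $j<k$, every $j$-good system of $j$ trails has a $(j+1)$-good $j$-extension with $j+1$ trails. This class is arithmetical by Lemma \ref{canon}. Suppose $G$ has arbitrarily many edge-disjoint rays. Among $b^2$ such rays, there are $b$ with distinct ends or $b$ with a common end $I$. In the first case we use that $(0,J)\in\mathcal{C}$ for each end $J$. In the second case, Lemma \ref{link} gives $(k,I)\in\mathcal{C}$ for all $k\leq b$. Either way $\mathcal{C}$ has $b$ distinct members, so $\DI$ provides an infinite sequence of distinct members.

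\smallskip

If infinitely many ends $I$ occur in this sequence, then the associated rays $R_I$ pairwise have finitely many common vertices. Suitable tails are then disjoint. Otherwise, one end $I$ occurs infinitely often, so $(k,I)\in\mathcal{C}$ for all $k$. Starting from the empty system $P^0$, let $P^{k+1}$ be the least $(k+1)$-good $k$-extension of $P^k$ with $k+1$ trails. In the limit, we obtain infinitely many edge-disjoint walks. They are infinite and proper, as they run inside $G_k$ from stage $k$ on. Each of them contains a ray, and $\IRT_{\mathrm{DES}}$ follows.

\smallskip

Next, $\IRT_{\mathrm{DES}}$ implies the other versions via the usual translations (see also \cite{BGS}). For $\IRT_{\mathrm{DVS}}$, form the \emph{split graph}: replace each vertex $v$ by an edge $v^-v^+$ and each edge $uv$ by $u^+v^-$. For $\IRT_{\mathrm{UVS}}$, first direct each edge both ways. For $\IRT_{\mathrm{UES}}$, replace each edge $uv$ by new vertices $x,y$ and edges $ux,vx,xy,yu,yv$. In each case, disjoint rays lift to edge-disjoint directed rays. Conversely, edge-disjoint directed rays project to disjoint rays once at most two initial vertices are discarded.

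\smallskip

Finally, assume any of the four versions, and let $\theta$ have arbitrarily many solutions. By the normal form theorem with unique witnesses (\cite[V.5.4]{simpson}), there is a tree whose paths correspond bijectively to the solutions of $\theta$, arithmetically in both directions. View this tree as a graph, directed away from the root if necessary. Any $k$ distinct paths have vertex-disjoint tails, so we obtain an infinite sequence of edge-disjoint rays. Each ray shares a tail with a unique path, and edge-disjoint rays yield distinct paths. This proves $\DI$.
\end{proof}

\section{Main results II}
We now separate Halin's theorem from choice and comprehension.
\begin{thm}\label{main}
There is an $\omega$-model of $\ACA+\DI$ in which $\DCA$ fails. There is also an $\omega$-model of $\DCA+\DI$ in which $\SAC$ fails.
\end{thm}
\begin{cor}
No $\IRT_{\mathrm{XYS}}$ implies $\DCA$ or $\SAC$, even over $\ACA$ with full induction.
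\end{cor}
In Section \ref{layers}, we derive Theorem \ref{main} from the existence of suitable layers. These are constructed in Sections \ref{tagged} and \ref{copies}, and double rays are treated in Section \ref{dsec}.

\subsection{Layered models}\label{layers}
From now on, $\N$ denotes the standard natural numbers.
\begin{thm}\label{lay}
There are a sequence of trees $T=(T_i)_{i\in\N}$ and sets $Z_F$ for finite $F\subseteq\N$, with $T\leq_{\mathrm T}Z_F\leq_{\mathrm T}Z_{F'}$ for $F\subseteq F'$, such that the \emph{layers} $M_F:=\HYP(Z_F)$ have the following properties.
\begin{enumerate}
\item[(L1)] The tree $T_i$ has a path in $M_F$ if and only if $i\in F$.
\item[(L2)] Let $F\subseteq F'$ and let $\theta$ be arithmetical with parameters in $M_F$. If $X\in M_{F'}\setminus M_F$ is a solution of $\theta$, then $M_{F'}$ contains a sequence of solutions that differ from $X$ and converge to $X$ in Cantor space.
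\item[(L3)] The union of all layers satisfies $\DCA$.
\end{enumerate}
\end{thm}
For infinite $D\subseteq\N$, let $M_D$ be the union of the layers $M_F$ for finite $F\subseteq D$. As this union is directed, $M_D$ is a countable $\omega$-model of $\ACA$.

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{lay}]
We first show that every $M_D$ satisfies $\DI$. Let $\theta$ have infinitely many solutions in $M_D$, and take a finite $F\subseteq D$ such that $M_F$ contains the parameters. If all these solutions lie in $M_F$, then Lemma \ref{select} applies. If not, (L2) provides a sequence in $M_D$ with infinitely many distinct solutions.

\smallskip

The model $M_\N$ satisfies $\DCA$ by (L3). By (L1), it has a path through each $T_i$, but no layer contains paths through all $T_i$. Hence, $\SAC$ fails in $M_\N$.

\smallskip

Now pick $d\in 2^\N$ outside $M_\N$ and put $D=\{2n+d(n):n\in\N\}$. By (L1), $d(n)=1$ if and only if $T_{2n+1}$ has a path in $M_D$, if and only if $T_{2n}$ has no path in $M_D$. So $d$ is $\Delta^1_1$-definable over $M_D$, and $\DCA$ fails there.
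\end{proof}

\subsection{Tagged trees}\label{tagged}
We use Steel's tags together with a new top tag $\top$, which marks the subtrees to be adjoined. The \emph{tags} are $-1$, the ordinals below $\kappa$, $\infty$, and $\top$, in this order. A tag $b$ \emph{may follow} $a$ if $b<a$ or $b=a\in\{-1,\infty,\top\}$. A \emph{node} is a non-empty finite sequence $\sigma$ of natural numbers. Its \emph{index} is $\sigma(0)$, and nodes of length one are \emph{roots}.

\begin{defi}
The space $\X$ consists of the pairs $g=(h,c)$ such that $c:\N^2\to 2$, and $h$ assigns tags to nodes so that roots have tag $\top$ and the tag of a child may follow the tag of its parent. We put
\begin{align*}
T_i&=\{\sigma:\sigma(0)=i\wedge h(\sigma)\geq 0\},\\
P_i&=\{\sigma:\sigma(0)=i\wedge h(\sigma)=\top\},\\
C_i&=\{x:c(i,x)=1\},
\end{align*}
as well as $Z_F(g)=T\oplus\bigoplus_{i\in F}(P_i\oplus C_i)$ and $M_F(g)=\HYP(Z_F(g))$ for finite $F$.
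\end{defi}
The space $\X$ is closed in a countable product of countable discrete spaces, and therefore Polish. Below, \emph{almost all} always means \emph{comeagre many}. A \emph{condition} $p$ is the restriction of some $g\in\X$ to a finite set of nodes, closed under taking parents, and a finite subset of $\N^2$. Conditions determine basic open sets $[p]$, and $q\leq p$ means that $q$ extends $p$. Any finite assignment that obeys the rules is a condition, since $-1$ may follow every tag.

\smallskip

For almost all $g$, every node has children with all tags that may follow its own. In this case, a node with ordinal tag $\xi$ has well-founded rank $\xi$ in its tree $T_i$, while nodes tagged $\infty$ or $\top$ lie on infinite paths. Hence, we have:
\begin{enumerate}
\item[(G1)] for each $i$, the set $P_i$ computes a path through $T_i$;
\item[(G2)] for each $\gamma<\kappa$, the restriction of $h$ to the nodes with tag below $\gamma$ is hyperarithmetical in $T$.
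\end{enumerate}

\smallskip

A \emph{formula} is an element of $\A$ built from the atoms `$\sigma\in T_i$', `$\sigma\in P_i$', and `$x\in C_i$' by negation and conjunction over sets. Atoms have rank $0$, and any other formula has the least rank exceeding those of its immediate subformulas. For $F\subseteq\N$, an \emph{$F$-formula} mentions $P_i$ and $C_i$ only for $i\in F$. For finite $F$, an \emph{$F$-name} is a sequence $\dot X=(\varphi_k)_{k\in\N}\in\A$ of $F$-formulas. Its value $\dot X(g)=\{k:g\models\varphi_k\}$ is hyperarithmetical in $Z_F(g)$, uniformly in $g$. Arithmetical statements about values of $F$-names are expressed by $F$-formulas.

\smallskip

We write $p\Vdash\varphi$ if almost all $g\in[p]$ satisfy $\varphi$. By the Baire property, for almost all $g$, every formula true of $g$ is forced by some $p$ with $g\in[p]$. Moreover, $p$ forces a conjunction if and only if it forces all conjuncts, and $p\Vdash\neg\varphi$ if and only if no $q\leq p$ forces $\varphi$.

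\begin{defi}
For $F\subseteq\N$ and $\alpha<\kappa$, we write $p\approx_{F,\alpha}q$ if $p$ and $q$ tag the same nodes, have the same $c$-part on $F\times\N$, and agree on a node $\sigma$ whenever
\begin{itemize}
\item one of its two tags is below $\omega\alpha$, or
\item one of its two tags is $\top$ and its index is in $F$.
\end{itemize}
A condition is \emph{$\alpha$-bounded} if all its ordinal tags are below $\omega\alpha$. We obtain the condition $q^\alpha$ from $q$ by changing all ordinal tags $\geq\omega\alpha$ to $\infty$.
\end{defi}
The $\alpha$-bounded conditions form a set in $\A$. We have $q^\alpha\approx_{\N,\alpha}q$, and if $q\leq p$ for an $\alpha$-bounded $p$, then $q^\alpha\leq p$.

\begin{lem}[Retagging]\label{retag}~
\begin{enumerate}
\item[(a)] If $p\approx_{F,\beta+1}q$ and $p'\leq p$, then there is $q'\leq q$ with $p'\approx_{F,\beta}q'$, all of whose new tags are $\top$ or below $\omega(\beta+1)$.
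\item[(b)] If $p\approx_{F,\alpha}q$, then $p$ and $q$ force the same $F$-formulas of rank $\leq\alpha$.
\item[(c)] The relation $\Vdash$ is $\Delta_1$ over $\A$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), extend $q$ by the $c$-part of $p'$ on $F\times\N$, and tag the new nodes $\sigma$ of $p'$ as follows. Copy $p'(\sigma)$ if $\sigma$ is a root, if $p'(\sigma)<\omega\beta$, or if $p'(\sigma)=\top$ and the index of $\sigma$ is in $F$. Otherwise, put $q'(\sigma)=\omega\beta+e(\sigma)$, where $e(\sigma)$ is the rank of $\sigma$ in the finite forest of nodes with $p'$-tag $\geq\omega\beta$.

\smallskip

We check the rules for a new node $\sigma$ with parent $\tau$. If $q'(\sigma)=\top$, then $q'(\tau)=\top$. If $q'(\sigma)<\omega\beta$, then $q'(\tau)$ equals $p'(\tau)$ or is at least $\omega\beta$. Now let $q'(\sigma)=\omega\beta+e(\sigma)$. If $\tau$ is new, its tag is $\top$ or $\omega\beta+e(\tau)$, and thus larger. If $\tau$ is old, then either $q(\tau)\geq\omega(\beta+1)$, or $q(\tau)=p(\tau)$ is an ordinal. In the latter case, $\omega\beta+e(\sigma)\leq p'(\sigma)<q(\tau)$.

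\smallskip

For (b), use induction on the formula. Atoms and conjunctions are immediate. Let $\varphi$ have rank $\beta<\alpha$. If some $p'\leq p$ forces $\varphi$, then so does some $q'\leq q$, by (a) and the induction hypothesis. By symmetry, $p\Vdash\neg\varphi$ if and only if $q\Vdash\neg\varphi$.

\smallskip

For (c), apply (a) and (b) with $q=p$ and $F=\N$. In the clause for $p\Vdash\neg\varphi$, with $\varphi$ of rank $\beta$, it thus suffices to consider extensions whose new tags are $\top$ or below $\omega(\beta+1)$. These form a set in $\A$, so $\Vdash$ is defined by $\Sigma$-recursion.
\end{proof}

\begin{lem}[Boundedness]\label{bound}
Let $(\psi_{k,\xi})_{k\in\N,\xi<\kappa}$ be a family of formulas that is $\Sigma_1$ over $\A$. If almost all $g\in[p]$ satisfy $(\forall k)(\exists\xi<\kappa)\psi_{k,\xi}$, then there is $\alpha<\kappa$ such that almost all $g\in[p]$ satisfy $(\forall k)(\exists\xi<\alpha)\psi_{k,\xi}$.
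\end{lem}
\begin{proof}
For each $k$ and $q\leq p$, some $r\leq q$ forces some $\psi_{k,\xi}$. Let $p$ be $\alpha_0$-bounded. Let $\alpha_{l+1}>\alpha_l$ be least such that for each $k$ and each $\alpha_l$-bounded $q\leq p$, one can take $r$ to be $\alpha_{l+1}$-bounded, with $\xi$ and the rank of $\psi_{k,\xi}$ below $\alpha_{l+1}$. By admissibility and Lemma \ref{retag}(c), these ordinals and their supremum $\alpha$ are below $\kappa$.

\smallskip

Now take any $k$ and $q\leq p$. Since $q^\alpha$ is $\alpha_l$-bounded for some $l$, some $r\leq q^\alpha$ forces a formula $\psi_{k,\xi}$ of rank $\beta$, where $\xi,\beta<\alpha$. As $q\approx_{\N,\beta+1}q^\alpha$, Lemma \ref{retag} yields an extension of $q$ that forces the same formula. The lemma follows by density.
\end{proof}

\begin{cor}\label{names}
For almost all $g$ and all finite $F$, the layer $M_F(g)$ consists of the values of the $F$-names.
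\end{cor}
\begin{proof}
Sets computable from an iterated jump of $Z_F$ along a computable well-ordering have $F$-names. So if the corollary fails, there are $F$, $p$, and a Turing functional that computes a well-ordering $\prec$ of $\N$ of type $\kappa$ from $Z_F(g)$, for almost all $g\in[p]$. The formulas $\psi_{k,\xi}:=\bigvee_{\eta<\xi}\bigwedge_l(l\prec k\to\psi_{l,\eta})$ say that $k$ has rank below $\xi$ in $\prec$. Lemma \ref{bound} now gives a contradiction.
\end{proof}

\begin{lem}\label{paths}
Property \textup{(L1)} holds for almost all $g$.
\end{lem}
\begin{proof}
One direction is (G1). If the other one fails on a non-meagre set, then there are $i\notin F$, an $F$-name $\dot X$, and a node $\tau=\langle i,a\rangle$ such that some $p$ forces `$\dot X$ is a path through $T_i$ containing $\tau$'. This is an $F$-formula, say of rank $\alpha$, and we may assume that $p$ tags $\tau$. Consider the finite tree of nodes that extend or equal $\tau$ and have $p$-tag $\geq\omega\alpha$. Obtain $q$ from $p$ by giving each such node the tag $\omega\alpha+e$, where $e$ is its rank in this finite tree. Since $i\notin F$, we have $q\approx_{F,\alpha}p$, so $q$ forces the same formula. But $q(\tau)$ is $-1$ or an ordinal, so for $g\in[q]$ no path through $T_i$ contains $\tau$.
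\end{proof}

\subsection{Copying the generic}\label{copies}
Fix a finite set $F$ and a number $m\notin F$. We use $C_m$ to produce infinitely many copies of $g$ that leave the layer $M_F$ unchanged.
\begin{defi}
For $j\in\N$ and $g=(h,c)$, the \emph{$j$-th copy} $\rho_j(g)=(h',c')$ agrees with $g$ on all nodes with index in $F$ and on $F\times\N$. For $i\notin F$, we put $c'(i,x)=c(m,\langle j,1,i,x\rangle)$. For a node $\sigma$ with index outside $F$, we put $h'(\sigma)=\infty$ if $h(\sigma)=\top$ and $c(m,\langle j,0,\tau\rangle)=0$ for some non-root initial segment $\tau$ of $\sigma$, possibly $\sigma$ itself. Otherwise, $h'(\sigma)=h(\sigma)$. We call $c(m,\langle j,0,\tau\rangle)$ the \emph{$j$-th switch} of $\tau$.
\end{defi}
Clearly, $\rho_j$ is a continuous map from $\X$ to $\X$, and $Z_F(\rho_j(g))=Z_F(g)$. Moreover,
\begin{equation}\label{unif}
Z_{F'}(\rho_j(g))\leq_{\mathrm T}Z_{F'\cup\{m\}}(g)\quad\text{uniformly in $j$, for each finite $F'$.}
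\end{equation}

\begin{lem}\label{open}
The map $\rho_j$ is open. Hence, pre-images of meagre sets under $\rho_j$ are meagre.
\end{lem}
\begin{proof}
Let $g=(h,c)\in[p]$. Take a finite set $K$ of nodes, closed under parents, that contains all nodes whose tag or $j$-th switch is fixed by $p$. Let $g''=(h'',c'')$ be close to $\rho_j(g)$, and in particular have the same tags on $K$. We define $\tilde g=(\tilde h,\tilde c)$ as follows. On $K$, tags and $j$-th switches are as in $g$. Outside $K$, tags are as in $g''$ and all $j$-th switches are $1$. Put $\tilde c(i,x)=c''(i,x)$ for $i\in F$, and $\tilde c(m,\langle j,1,i,x\rangle)=c''(i,x)$ for $i\notin F$. All remaining values are as in $c$.

\smallskip

Then $\tilde g\in\X$, because $h$ can only differ from $h''$ on $K$ by having $\top$ in place of $\infty$, and every tag may follow $\top$. By construction $\rho_j(\tilde g)=g''$, and $\tilde g\in[p]$ once $g''$ is close enough to $\rho_j(g)$.
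\end{proof}

The following dichotomy is the heart of the construction: information is either available in the layer $M_F$, or it varies between copies.
\begin{lem}[Dichotomy]\label{dich}
Let $p$ be a condition and let $(\varphi^0_k,\varphi^1_k)_{k\in\N}\in\A$ be a sequence of pairs of formulas. Then one of the following holds.
\begin{enumerate}
\item[(a)] For almost all $g\in[p]$, some $S\in M_F(g)$ contains every $k$ with $g\models\varphi^1_k$ and no $k$ with $g\models\varphi^0_k$.
\item[(b)] There are $s\leq p$ and $k,j_0,j_1$ such that for almost all $g\in[s]$ and both $b\in\{0,1\}$, we have $\rho_{j_b}(g)\in[p]$ and $\rho_{j_b}(g)\models\varphi^b_k$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $\alpha$ such that $p$ is $\alpha$-bounded and all $\varphi^b_k$ have rank $\leq\alpha$. A \emph{splitting} consists of $k$ and $q_0,q_1\leq p$ such that $q_0\approx_{F,\alpha}q_1$ and $q_b\Vdash\varphi^b_k$ for $b=0,1$.

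\smallskip

First, suppose there is no splitting. Write $g{\restriction}q$ for the restriction of $g$ to the domain of $q$. Let $S$ be the set of $k$ for which some $(\alpha+1)$-bounded $q\leq p$ satisfies
\[
q\Vdash\varphi^1_k\quad\text{and}\quad q\approx_{F,\alpha+1}g{\restriction}q.
\]
The pairs $(q,k)$ that meet the first requirement form a set in $\A$. The second requirement only depends on $Z_F(g)$ and on the tags of $g$ below $\omega(\alpha+1)$. By (G2), we have $S\in M_F(g)$ for almost all $g$.

\smallskip

For almost all $g\in[p]$, we can argue as follows. If $g\models\varphi^1_k$, take $r\leq p$ with $g\in[r]$ and $r\Vdash\varphi^1_k$. Then $r^{\alpha+1}$ witnesses $k\in S$. Now suppose that $g\models\varphi^0_k$ and that $q$ witnesses $k\in S$. Take $q_0\leq g{\restriction}q$ that forces $\varphi^0_k$. Lemma \ref{retag}(a) gives $q_1\leq q$ with $q_0\approx_{F,\alpha}q_1$, and we have found a splitting. This contradiction proves (a).

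\smallskip

Second, suppose $k,q_0,q_1$ is a splitting. By Lemma \ref{retag}(b), we may replace $q_b$ by $q_b^\alpha$. The two taggings then differ only at non-root nodes with index outside $F$, where one tag is $\infty$ and the other is $\top$. Let $s$ give each node the larger of its two tags. Let the $c$-part of $s$ consist of that of $p$, the common $c$-part of $q_0$ and $q_1$ on $F\times\N$, and the following values. Choose $j_0\neq j_1$ such that $p$ fixes no value of the form $c(m,\langle j_b,\dots\rangle)$. For each node $\sigma$ of $q_b$, set the $j_b$-th switch to $1$ if $q_b(\sigma)=\top$, and to $0$ otherwise. For $i\notin F$, let $c(m,\langle j_b,1,i,x\rangle)$ be the value of $q_b$ at $(i,x)$, whenever the latter is defined.

\smallskip

Then $s\leq p$, and $\rho_{j_b}$ maps $[s]$ into $[q_b]\subseteq[p]$. Since $q_b\Vdash\varphi^b_k$, item (b) follows from Lemma \ref{open}.
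\end{proof}

\begin{lem}\label{dup}
Property \textup{(L2)} holds for almost all $g$.
\end{lem}
\begin{proof}
By Corollary \ref{names}, it suffices to treat fixed $F\subsetneq F'$, a fixed $\theta(X,Y)$, an $F$-name $\dot Y$ for the parameters, and an $F'$-name $\dot X=(\varphi_k)_{k\in\N}$. We define the copies using some $m\in F'\setminus F$. The set
\[
B=\{g:\theta(\dot X(g),\dot Y(g))\wedge\dot X(g)\notin M_F(g)\}
\]
is analytic, and so has the Baire property. We may therefore work below a condition $p_0$ such that $B$ is comeagre in $[p_0]$.

\smallskip

Fix $N$, and let $p\leq p_0$ force $\varphi_k$ or $\neg\varphi_k$ for each $k<N$. Such $p$ are dense below $p_0$. Apply Lemma \ref{dich} to $\varphi^0_k=\neg\varphi_k$ and $\varphi^1_k=\varphi_k$. Case (a) is impossible, as it gives $\dot X(g)=S\in M_F(g)$ for almost all $g\in[p]$. Hence, we obtain $s,k,j_0,j_1$ as in case (b). For almost all $g\in[s]$, both copies $\rho_{j_b}(g)$ lie in $B$ and satisfy all formulas forced by $p$, by Lemma \ref{open}. Since copying does not change the value of $\dot Y$, the two sets $\dot X(\rho_{j_b}(g))$ are solutions of $\theta(X,\dot Y(g))$. They agree with $\dot X(g)$ below $N$ and disagree with each other at $k$.

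\smallskip

By density, for almost all $g\in[p_0]$ and every $N$, some $\dot X(\rho_j(g))$ is a solution that differs from $\dot X(g)$ but agrees with it below $N$. By \eqref{unif}, the whole sequence $(\dot X(\rho_j(g)))_{j\in\N}$ belongs to $M_{F'}(g)$. The required sequence can be extracted from it arithmetically.
\end{proof}

\begin{lem}\label{delta}
Property \textup{(L3)} holds for almost all $g$.
\end{lem}
\begin{proof}
Fix arithmetical $\theta_0(k,X,Y)$ and $\theta_1(k,X,Y)$, an $F$-name $\dot Y$, and $m\notin F$. Let $\chi^b_{k,\xi}$ be the disjunction of the formulas $\theta_b(k,\dot X,\dot Y)$ over all $\dot X\in L_\xi$ that are $F'$-names for some finite $F'$. By Corollary \ref{names}, for almost all $g$, the model $M_\N(g)$ satisfies $(\exists X)\theta_b(k,X,\dot Y(g))$ if and only if $g\models\chi^b_{k,\xi}$ for some $\xi$.

\smallskip

By the Baire property, it suffices to consider a condition $p$ such that for almost all $g\in[p]$ and each $k$, this happens for exactly one $b$. By Lemma \ref{bound}, there is $\alpha<\kappa$ such that $p\Vdash\chi^0_{k,\alpha}\vee\chi^1_{k,\alpha}$ for all $k$. Apply Lemma \ref{dich} to $\varphi^b_k=\chi^b_{k,\alpha}$. In case (b), for almost all $g\in[s]$, the two copies provide solutions of both $\theta_0(k,X,\dot Y(g))$ and $\theta_1(k,X,\dot Y(g))$. These solutions lie in $M_\N(g)$ by \eqref{unif}, contradicting the choice of $p$. So case (a) holds, and $S$ is the set required by $\Delta^1_1$-comprehension.
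\end{proof}

By the Baire category theorem, some $g\in\X$ satisfies the conclusions of Lemmas \ref{paths}, \ref{dup}, and \ref{delta}. This proves Theorem \ref{lay}, and hence Theorem \ref{main}.

\subsection{Double rays}\label{dsec}
Finally, we show that our models distinguish between the undirected and the directed double ray principles. We use the result from \cite{BGS} that $\IRT_{\mathrm{UVD}}$ holds in $\HYP(Z)$ for every $Z$.
\begin{thm}\label{double}
For infinite $D$, the model $M_D$ satisfies $\IRT_{\mathrm{UVD}}$, but neither $\IRT_{\mathrm{DVD}}$ nor $\IRT_{\mathrm{DED}}$, even for directed forests. In particular, $\IRT_{\mathrm{UVD}}$ does not imply $\DCA$ or $\SAC$.
\end{thm}
\begin{proof}
For the negative part, take two copies of each $T_i$, the first directed towards its root and the second away from it, and add an edge from the first root to the second. Every directed double ray uses one of these added edges and yields a path through the associated $T_i$. By (L1), $M_D$ contains arbitrarily many vertex-disjoint double rays, but no infinite sequence of edge-disjoint ones.

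\smallskip

For the positive part, let $F\subseteq D$ be finite and let the undirected graph $G\in M_F$ have arbitrarily many disjoint double rays in $M_D$. Direct each edge both ways, so that for an end $I$, the set $I_n$ is a component of $G_n$.

\smallskip

First, suppose some end $I$ lies in $M_D\setminus M_F$. By Lemma \ref{canon} and (L2), $M_D$ contains a sequence of other ends converging to $I$. Components that intersect are equal, so for any $n$ this sequence contains distinct ends $J,J'$ with $J_n=J'_n=I_n$. Disjoint tails of $R_J$ and $R_{J'}$ in $I_n$, together with a shortest path between them in $I_n$, contain a double ray. As $J,J'\neq I$, this double ray misses $I_{n'}$ for some $n'>n$. Repeating this step with $n'$, we obtain infinitely many disjoint double rays by arithmetical recursion.

\smallskip

Second, suppose all ends in $M_D$ lie in $M_F$. Take $k$ disjoint double rays in $M_D$. Choose $n$ such that distinct ends of their $2k$ tails have distinct $n$-th components, and cut each double ray into a finite middle part and two tails in $G_n$. Let $I$ be the end of exactly $l>0$ of these tails. Let $K$ be the subgraph induced by $I_n$ minus all middle parts, and let $H$ be the split graph of $K$. The $l$ tails, as well as a tail of $R_I$, lift to rays of $H$ that all have the same end, which is therefore in $M_F$. The first vertices of the $l$ lifted tails form a $0$-good system for this end.

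\smallskip

Iterating Lemma \ref{link} without appending trails, we find in $M_F$ a family of $l$ edge-disjoint infinite trails in $H$ that start at these vertices. They project to $l$ disjoint rays in $K$ with the same first vertices as the original tails. Substituting these rays for the tails, for each of the finitely many ends $I$, we obtain $k$ disjoint double rays in $M_F$. Since $k$ was arbitrary and $M_F$ satisfies $\IRT_{\mathrm{UVD}}$, the theorem follows.
\end{proof}

\end{document}
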